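\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\la}{\lambda}\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\om}{\omega}\nc{\ve}{\varepsilon}
\nc{\ka}{\kappa}\nc{\si}{\sigma}\nc{\T}{\otimes}
\nc{\bC}{\mathbb C}\nc{\bZ}{\mathbb Z}\nc{\bP}{\mathbb P}
\nc{\bW}{\mathbb W}\nc{\bM}{\mathbb M}\nc{\bL}{\mathbb L}\nc{\cL}{\mathcal L}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fb}{\mathfrak b}\nc{\fn}{\mathfrak n}
\nc{\fu}{\mathfrak u}\nc{\fp}{\mathfrak p}\nc{\msl}{\mathfrak{sl}}
\nc{\fM}{\mathfrak M}\nc{\fA}{\mathfrak A}\nc{\fP}{\mathfrak P}
\nc{\bI}{\mathbf I}\nc{\bJ}{\mathbf J}\nc{\U}{\mathrm U}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\spe}{sp}
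\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[PBW filtration at arbitrary level]
{PBW filtration and the Cherednik--Orr identity for Demazure modules of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the PBW character of every fusion product of Kirillov--Reshetikhin modules in type $A$ and prove that the
Cherednik--Orr identity extends to these modules. They include the duals of the spaces of sections of all powers of the
determinant bundle on spherical affine Schubert varieties. We deduce that the PBW degenerations of these varieties are flat
and are Mirkovi\'c--Vilonen cycles.
\end{abstract}

\maketitle

\section*{Introduction}
The nonsymmetric Macdonald polynomials $E_\mu(x,q,t)$ have two limits related to affine Lie algebras. In type $A$ the limit
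$t\to0$ gives the characters of the level one Demazure modules \cite{S}. Cherednik and Orr \cite{CO} proposed that for
antidominant $\mu$ the limit $t\to\infty$ comes from the PBW filtration on the same modules. We show that this relation
holds at every level.

Let $\fg=\msl_n=\fn^-\oplus\fh\oplus\fn$ and let $\la$ be a dominant weight. Let $D(\ell,\la)$ be the $\fg$-stable Demazure
module of level $\ell$ with highest weight $\ell\la$. The direct sum of the spaces $D(\ell,\la)^*$ is the homogeneous
coordinate ring of the affine Schubert variety $X_\la\subset\bP D(1,\la)$ (see \cite{Ku}). The module $D(\ell,\la)$ is
generated by $\fn^-[t]$ from its highest weight vector $v$. Any graded cyclic module $W$ has the PBW filtration $F_s$, spanned
by the products of at most $s$ elements of the Lie algebra applied to $v$. We write $\gr W=\bigoplus F_s/F_{s-1}$ and
\[
\ch_{PBW}W=\sum_{s\ge0}p^s\ch(F_s/F_{s-1}),
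\]
where $\ch$ records the weight by $x$ and the degree in $t$ by $q$. In terms of highest weight vectors, the Cherednik--Orr
conjecture reads
\begin{equation}\label{CO}
w_0E_{w_0\la}(x,q^{-1},\infty)=\ch_{PBW}D(1,\la)|_{p=q}.
\end{equation}
Feigin and Makedonskyi \cite{FM1} proved \eqref{CO} for $\la=m\om_k$ and $\la=m_1\om_1+m_2\om_{n-1}$, and raised the problem
of finding the whole PBW character. The extremal terms of \eqref{CO} were treated in \cite{CF}. In \cite{FM2} the left hand side
was identified with the character of a module generated by $\fn^-\T t\bC[t]$. This leads to a formulation of \eqref{CO} at
any level.

Fix Kirillov--Reshetikhin modules $V_j=V_{\ell_j\om_{k_j}}$, $j=1,\dots,m$, and distinct nonzero numbers $c_j$. Let
$V=V_1\T\dots\T V_m$ be the tensor product of evaluation modules at the points $c_j$, with highest weight vector $v$. For each
$r\ge0$ the Lie algebra $\fn_r=\fn^-\T t^r\bC[t]$ generates $V$ from $v$. We filter $V$ by the $t$-degree in $\U(\fn_r)$ and
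denote the associated graded $\fn_r$-module by $W^{(r)}$. Thus $W^{(0)}$ is the fusion product $V_1*\dots*V_m$ of \cite{FeL}.
If all $\ell_j$ are equal to $\ell$, then $W^{(0)}\simeq D(\ell,\la)$ with $\la=\sum\om_{k_j}$ \cite{FoL}. If all $\ell_j$ are
equal to $1$, then $\ch W^{(1)}$ is the left hand side of \eqref{CO}.

\begin{thm}\label{A}
For all $k_j$, $\ell_j$ and $r$ there is an isomorphism $\gr W^{(0)}\simeq\gr W^{(r)}$ which preserves $v$ and takes the
operators $f\T t^a$, $f\in\fn^-$, to $f\T t^{a+r}$. In particular,
\[
\ch W^{(r)}=\ch_{PBW}(V_1*\dots*V_m)|_{p=q^r}.
\]
\end{thm}

The identity \eqref{CO} is the case $r=\ell_1=\dots=\ell_m=1$. We also find the PBW character itself. We write
$[k]=\{1,\dots,k\}$.

\begin{thm}\label{B}
One has
\[
\ch_{PBW}(V_1*\dots*V_m)=\sum_{\bJ}q^{c(\tilde\bJ)}\prod_{j,\si}\Big(p^{|J_{j,\si}\setminus[k_j]|}\prod_{i\in J_{j,\si}}x_i\Big).
\]
The sum is over the collections of $k_j$-element subsets $J_{j,\si}\subset[n]$, $1\le j\le m$, $0\le\si<\ell_j$, such that
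the associated family of lattice paths $\tilde\bJ$ is nested. The number $c(\tilde\bJ)$ counts crossings of these paths (see
subsections \ref{doubling} and \ref{paths}).
\end{thm}

For $\la=\sum\om_{k_j}$ let $\tilde\la=\sum\om_{2k_j}$, a weight of $\msl_{2n}$.

\begin{thm}\label{C}
The Cartan map $\gr D(\ell,\la)\to(\gr D(1,\la))^{\T\ell}$, $v\mapsto v^{\T\ell}$, is injective for all $\la$ and $\ell\ge1$.
The PBW filtration defines a flat degeneration of $X_\la$ to a reduced and irreducible subvariety of $\bP\gr D(1,\la)$,
which is isomorphic to a Mirkovi\'c--Vilonen cycle in $X_{\tilde\la}$.
\end{thm}

For irreducible $\fg$-modules and flag varieties the counterparts of Theorems \ref{B} and \ref{C} were obtained in
\cite{FFL}, \cite{F}, \cite{CIL}, \cite{CLL}. Such properties can fail for Schubert varieties in finite-dimensional flag
varieties \cite{M}. The independence of $W^{(0)}$ of the points $c_j$ is known \cite{DK}, \cite{Na}, and for equal levels the
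freeness of the corresponding global module is proved in \cite{DFF}. We do not use these facts. Our method is specific to
type $A$, and it does not cover the general Demazure module whose highest weight is not divisible by the level.

The proof starts from the passage from $\msl_n$ to $\msl_{2n}$ found by Cerulli Irelli, Lanini and Littelmann \cite{CIL},
\cite{CLL}. It reduces the theorems to the statement that a certain cyclic module is cut out of a larger module by linear
conditions. We prove this using attracting sets in quiver varieties, similar to those of Nakajima \cite{N3}. The weights of
the torus are chosen so that $\ell_j$ fundamental factors merge into one Kirillov--Reshetikhin module.

Section 1 contains the reduction and the combinatorics of paths. In section 2 we study the attracting sets. The theorems are
proved in section 3.

\section{Fusion products and PBW filtration}
\subsection{Global modules}
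Let $A=\bC[z_1,\dots,z_m]$ and let $A_+$ be the ideal generated by the $z_j$. An element $x\T g(t)$ acts on $V\T A$ by
$\sum_jg(z_j)x^{(j)}$, where $x^{(j)}$ acts on the $j$-th factor. We set
\[
\bW^{(r)}=A\cdot\U(\fn_r)v\subset V\T A.
\]
This module is graded by the degree in $z$. Its PBW filtration consists of the $A$-modules $F_s$ spanned by the products of at
most $s$ elements of $\fn_r$ applied to $v$.

\begin{lem}\label{fiber}
Assume that $\gr\bW^{(r)}$ is free over $A$. Then
\[
W^{(r)}\simeq\bW^{(r)}/A_+\bW^{(r)},\qquad \gr W^{(r)}\simeq\gr\bW^{(r)}/A_+\gr\bW^{(r)}.
\]
\end{lem}
\begin{proof}
Lifting a homogeneous basis of $\gr\bW^{(r)}$, we get a homogeneous basis of $\bW^{(r)}$ compatible with the PBW filtration. It
has at most $\dim V$ elements. The evaluation $z_j\mapsto c_j$ maps $\bW^{(r)}$ onto $V$, so it takes our basis to a basis of
$V$. It maps the elements of degree at most $a$ onto $G_a=\U(\fn_r)_{\le a}v$. Hence the induced homomorphism
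$\bW^{(r)}\to\bigoplus G_a/G_{a-1}$ kills $A_+\bW^{(r)}$ and takes our basis to a basis. Both claims follow.
\end{proof}

\subsection{Doubling}\label{doubling}
The letters $\al,\be$ denote pairs $(j,\si)$ with $1\le j\le m$, $0\le\si<\ell_j$, ordered lexicographically. We put
$\ka_{j,\si}=2k_j$ and
\[
\Lambda=\bigotimes_\al\Lambda^{\ka_\al}\bC^{2n}.
\]
The standard basis $e_\bI$ of $\Lambda$ is labeled by the collections $\bI=(I_\al)$ of subsets $I_\al\subset[2n]$,
$|I_\al|=\ka_\al$. The algebra $\msl_{2n}[t]$ acts on $\Lambda\T A$, the factor $(j,\si)$ being placed at the point $z_j$.

For a $k$-element subset $J\subset[n]$ let
\[
\tilde J=[k]\cup J\cup\{n+i:\ i\in J\cap[k]\}.
\]
This is a bijection onto the set of $2k$-element subsets $I$ with $[k]\subset I\subset[n+k]$. We apply it to collections
$\bJ=(J_\al)$ term by term. Let $N\subset\Lambda$ be the span of all $e_{\tilde\bJ}$, and let $\tilde v=e_{\tilde\bJ}$ for
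$J_{j,\si}=[k_j]$. The matrix units $E_{b,n+i}$, $1\le i<b\le n$, span an abelian subalgebra $\fu\subset\msl_{2n}$, which
preserves $N$. We define
\[
\bM=A\cdot\U(\fu[t])\tilde v\subset N\T A.
\]

\begin{prop}\label{criterion}
Assume that $\cL\subset\Lambda\T A$ is a submodule over $A$ and over $\msl_{2n}[t]$ such that $\cL\cap(N\T A)=\bM$. Then for
every $r\ge0$ there is an isomorphism of $A$-modules $\gr\bW^{(r)}\simeq\bM$ which takes $v$ to $\tilde v$ and the operator
$E_{b,i}\T t^{a+r}$ to $E_{b,n+i}\T t^a$.
\end{prop}
\begin{proof}
Let $K$ be the field of fractions of $A$. We realize $V_j$ inside $(\Lambda^{k_j}\bC^n)^{\T\ell_j}$. Let $\iota$ be the tensor
product over all $(j,\si)$ of the maps
\[
\Lambda^{k_j}K^n\to\Lambda^{2k_j}K^{2n},\qquad w\mapsto w\wedge\bigwedge_{i\le k_j}(e_{n+i}-z_j^{-r}e_i).
\]
Then $\iota(v)=\tilde v$. The matrix $z_j^rE_{b,i}+E_{b,n+i}$ kills all the vectors $e_{n+i'}-z_j^{-r}e_{i'}$. Therefore
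\begin{equation}\label{intertwine}
\iota\circ(E_{b,i}\T t^{a+r})=(E_{b,n+i}\T t^a+E_{b,i}\T t^{a+r})\circ\iota,
\end{equation}
and $\iota(\bW^{(r)})\subset\cL$.

Define the rank of $e_\bI$ as $\sum_\al(|I_\al\cap[n]|-\ka_\al/2)$. The first operator on the right of \eqref{intertwine}
raises the rank by one and the second preserves it. The component of top rank of $\iota(e_\bJ)$ is a nonzero multiple of
$e_{\tilde\bJ}$. So $\iota$ is injective, and the top component of any vector in its image lies in $N\T K$.

Let $0\ne f\in\bW^{(r)}$ and let $s$ be the top rank of $\iota(f)$. The rank is determined by the weight, so the top component
of $\iota(f)$ lies in $\cL\cap(N\T A)=\bM$. Hence it is an $A$-linear combination of products of $s$ elements of $\fu[t]$
applied to $\tilde v$. By \eqref{intertwine} it is also the top component of $\iota(f')$ for some $f'\in F_s$. Passing to
$f-f'$ and using induction, we see that $F_s$ consists exactly of those $f$ for which $\iota(f)$ has no components of rank
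greater than $s$. Thus the component of rank $s$ identifies $F_s/F_{s-1}$ with the rank $s$ part of $\bM$.
\end{proof}

\subsection{Paths}\label{paths}
Let $a=(a_\al)$ be rational numbers such that $a_\al<1$ and $a_\al-a_\be\notin\bZ$ for $\al\ne\be$. To a collection $\bI$ we
attach the paths
\[
h_\al(i)=a_\al+\ka_\al+i-2|I_\al\cap[i]|,\qquad 0\le i\le2n,
\]
extended linearly between integers. The $i$-th step of $h_\al$ goes down if $i\in I_\al$ and up otherwise. The lowest possible
path is $h^0_\al(i)=a_\al+|i-\ka_\al|$. The points
\[
(i,\eta),\qquad\eta=h^0_\al(i)+1,\ h^0_\al(i)+3,\ \dots,\ h_\al(i)-1,
\]
are called the boxes of $I_\al$, and $\eta$ is called the height of a box. The boxes form a Young diagram. Let
$c_{\al\be}(\bI)$ be the integer part of one half of the number of intersection points of $h_\al$ and $h_\be$. We set
\[
c(\bI)=\sum_{\al<\be}c_{\al\be}(\bI),\qquad
e_{\al\be}=\max\Big(0,\Big\lfloor\frac{|a_\al-a_\be|-|\ka_\al-\ka_\be|}2\Big\rfloor\Big).
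\]

The \emph{standard} choice of $a$ is
\begin{equation}\label{standard}
a_{j,\si}=-2\si+\ve_{j,\si},
\end{equation}
where the rational numbers $0<\ve_\al<1$ strictly increase with $\al$. This is the choice used in Theorem \ref{B}. We call $\bI$
\emph{nested} if
\[
|I_{j,\si}\cap[i]|\le|I_{j,\si+1}\cap[i]|\quad\text{for all }i,j,\si.
\]
For the standard $a$ this means that paths with the same $j$ do not meet. Such families are familiar from the theory of
$q$-characters \cite{MY}.

For $\ka_\al\le\ka_\be$ we write $\Lambda^{\ka_\al}\bC^{2n}\T\Lambda^{\ka_\be}\bC^{2n}=\bigoplus_{\nu\ge0}C_\nu$, where $C_\nu$
is irreducible with highest weight $\om_{\ka_\al-\nu}+\om_{\ka_\be+\nu}$.

\begin{lem}\label{reflection}
For any weight $\mu$, the sum of $c_{\al\be}$ over the pairs $(I_\al,I_\be)$ of weight $\mu$ is equal to
$\sum_\nu\max(0,\nu-e_{\al\be})\dim C_\nu[\mu]$.
\end{lem}
\begin{proof}
Let $D=\ka_\be-\ka_\al$ and $e=e_{\al\be}$. The weight determines $I_\al\cap I_\be$, $I_\al\cup I_\be$ and
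$M=|I_\al\setminus I_\be|$. After deleting its horizontal steps, the sequence
$\lfloor(h_\be(i)-h_\al(i))/2\rfloor+\frac12$ becomes an arbitrary walk with $M$ steps $+1$ and $M+D$ steps $-1$, starting at
a fixed point $y_0$. Since $D\ge0$, the number $c_{\al\be}$ is the number of its steps from $-\frac12$ to $\frac12$.

Let $\rho\ge1$. Then $c_{\al\be}\ge\rho$ if and only if the walk contains a subsequence $-\frac12,\frac12,\dots,-\frac12,\frac12$
of length $2\rho$. Cut the walk at the earliest such subsequence, and reflect the pieces which end lower than they start. This
is a bijection onto the walks of the same length with displacement
\[
|y_0+\tfrac12|+2\rho-1+|y_0-D-\tfrac12|=D+2e+2\rho.
\]
There are $\binom{2M+D}{M-e-\rho}$ such walks. This is the multiplicity of $\mu$ in
$\Lambda^{\ka_\al-e-\rho}\T\Lambda^{\ka_\be+e+\rho}=\bigoplus_{\nu\ge e+\rho}C_\nu$. It remains to sum over $\rho$.
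\end{proof}

\section{Quiver varieties}
In this section $a$ is any collection as in subsection \ref{paths}. Each tensor factor of $\Lambda$ gets its own evaluation
point $u_\al$, and $R=\bC[u]$ is the polynomial ring in all these variables.

\subsection{Fixed points}
We recall the quiver varieties of type $A_{2n-1}$ \cite{N1}. Let $Y=\bigoplus_iY_i$ have a basis $w_\al\in Y_{\ka_\al}$, and let
$X=\bigoplus_{i=1}^{2n-1}X_i$. One considers linear maps
\[
B:X_i\to X_{i\pm1},\qquad\imath_\al:\bC w_\al\to X_{\ka_\al},\qquad\jmath_\al:X_{\ka_\al}\to\bC w_\al.
\]
With suitable signs they give sequences
\begin{equation}\label{complex}
X_i\xrightarrow{\ \varphi_i\ }X_{i-1}\oplus X_{i+1}\oplus Y_i\xrightarrow{\ \psi_i\ }X_i.
\end{equation}
One requires that $\psi_i\varphi_i=0$ and that no nonzero $B$-invariant graded subspace is killed by all $\jmath_\al$. In
particular, $\varphi_i$ is injective. The isomorphism classes of such data, for all $X$, form a smooth symplectic variety $\fM$.
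There is a projective morphism $\pi$ from $\fM$ to the affine quiver variety. For a path $\gamma$ of length $|\gamma|$ in the
doubled quiver, $B_\gamma$ denotes the composition of the maps $B$ along $\gamma$.

The torus $T$ which scales the vectors $w_\al$ acts on $\fM$ preserving the symplectic form. We also let $\tau\in\bC^*$ act by
\begin{equation}\label{action}
(B,\imath_\al,\jmath_\al)\mapsto(\tau B,\tau^{1-a_\al}\imath_\al,\tau^{1+a_\al}\jmath_\al),
\end{equation}
passing to a finite cover of $\bC^*$ to clear the denominators. At a fixed point of \eqref{action} the space $X$ has a rational
grading such that all the maps have degree $-1$, where $\deg w_\al=a_\al$. Splitting the degrees modulo $\bZ$, we decompose this
point into a direct sum of points with one-dimensional framing. The quiver variety with framing $\bC w_\al$ is a finite set
labeled by the subsets $I_\al$. At such a point $\imath_\al=0$, and $X_i$ has one basis vector of degree $\eta$ for each box
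$(i,\eta)$. Thus $T$ and \eqref{action} have the same fixed points, and we denote them by $\bI$.

\begin{lem}\label{tangent}
Order each pair $\al\ne\be$ so that $\ka_\al\le\ka_\be$. The tangent space to $\fM$ at $\bI$ has two basis vectors for each
such pair and each $i\in I_\al\setminus I_\be$. Their $T$-weights are $\pm(u_\al-u_\be)$, and their weights for \eqref{action}
are $1\pm(h_\be-h_\al)(i-\frac12)$.
\end{lem}
\begin{proof}
Let $X_i^\al=(y^{h_\al(i)}-y^{h^0_\al(i)})/(y-y^{-1})$ and $Y_i^\al=\delta_{i,\ka_\al}y^{a_\al}$ be the graded dimensions of the
$\al$-th summand, and let the bar denote $y\mapsto y^{-1}$. The tangent space is the middle cohomology of the deformation
complex, which is exact at both ends \cite{N1}. So for any $\al,\be$ its part formed by the maps from the $\al$-th summand to
the $\be$-th one has character
\[
y\sum_i\bar X_i^\al U_i^\be+y^{1-a_\al}X^\be_{\ka_\al},\qquad
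U_i^\be=X^\be_{i-1}+X^\be_{i+1}+Y_i^\be-(y+y^{-1})X_i^\be.
\]
Here $U_i^\be$ is $y^{h_\be(i)}$ at a local minimum of $h_\be$, is $-y^{h_\be(i)}$ at a local maximum, and is zero otherwise.

For two paths $g,g'$ let $S(g,g')=\frac12\sum y^{(g'-g)(i-1/2)}$, the sum being over the steps $i$ where they go in opposite
directions. Summation by parts gives
\[
\sum_iy^{-g(i)}U_i^\be=-(y-y^{-1})S(g,h_\be)+(\text{terms depending on $g$ only through its ends}).
\]
Hence $\sum_i\bar X_i^\al U_i^\be=S(h_\al,h_\be)-S(h^0_\al,h_\be)$. Next, for any path $g'$ the difference $g'-h^0_\al$ weakly
increases up to $\ka_\al$ and then weakly decreases. Hence $y^{-a_\al}X^\be_{\ka_\al}=S(h^0_\al,h_\be)-S(h^0_\al,h^0_\be)$. So
the character is
\[
y\big(S(h_\al,h_\be)-S(h^0_\al,h^0_\be)\big).
\]
It vanishes for $\al=\be$. If $\ka_\al\le\ka_\be$, then $h^0_\be-h^0_\al$ weakly decreases and has the same ends as
$h_\be-h_\al$. So the difference in brackets is the sum of $y^{(h_\be-h_\al)(i-1/2)}$ over the ascents of $h_\be-h_\al$, that
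is, over $i\in I_\al\setminus I_\be$. Interchanging $\al$ and $\be$ replaces this sum by its bar.
\end{proof}

\subsection{The current algebra action}
We write $\CH(Z)$ for the $T$-equivariant Chow group of $Z$ with complex coefficients. It is an $R$-module. By the localization
theorem \cite{EG} the space $H=\CH(\fM)\T_R\bC(u)$ has the basis of fixed points $[\bI]$. In particular, it coincides with the
localized equivariant Borel--Moore homology.

The Hecke correspondence $\fP_i\subset\fM\times\fM$ consists of the pairs $x\subset x'$ such that $L=X'/X$ is a line supported
at the vertex $i$. We use the following facts from \cite[\S4, \S5]{N1}. The variety $\fP_i$ is smooth and Lagrangian, both
projections are proper, and $\pi(x)=\pi(x')$. The extensions of $x$ by a space of dimension $\nu$ at the vertex $i$ correspond
to the $\nu$-dimensional subspaces of $\ker\psi_i/\im\varphi_i$. In particular, $\fP_i$ is the zero scheme, of the expected
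codimension, of the section $\psi_i$ of $\Hom(L,X_i)$ on $\bP(\coker\varphi_i)$.

By Varagnolo's theorem \cite{V}, specialized at $\hbar=0$, the algebra $\msl_{2n}[t]$ acts on $H$. Up to signs depending on the
component of $\fM$, the generator $f_i\T t^k$ acts by convolution with $c_1(L)^k\cap[\fP_i]$, and $e_i\T t^k$ acts by the
transposed correspondence. We normalize $u_\al$ to be the weight of the $\al$-th summand of a fixed point.

By Lemma \ref{tangent} the Euler class of the tangent space at $\bI$ is $\pm\epsilon_\bI^2$, where $\epsilon_\bI$ is the
product of $(u_\al-u_\be)^{|I_\al\setminus I_\be|}$ over the pairs ordered as in that lemma.

\begin{lem}\label{identify}
There is an isomorphism of $\msl_{2n}[t]$-modules $H\simeq\Lambda\T\bC(u)$ which takes $[\bI]/\epsilon_\bI$ to $\pm e_\bI$.
\end{lem}
\begin{proof}
The fixed points of $\fP_i$ are the pairs $(\bI,\bI')$, where $\bI'$ is obtained by adding a box at the vertex $i$ to some
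$I_\al$. Since $\fP_i$ is Lagrangian, the Euler class of its tangent space is $\pm\epsilon_\bI\epsilon_{\bI'}$. So in the basis
$[\bI]/\epsilon_\bI$ the corresponding matrix entries of $f_i\T t^k$ and $e_i\T t^k$ are $\pm u_\al^k$, and the other entries
vanish. Up to signs, these are the matrices for $\Lambda\T\bC(u)$. Replacing $t^k$ by Lagrange interpolation polynomials, we can
add or remove a box in any one factor. Hence both modules are irreducible highest weight modules. On the highest weight vector of
$H$ the element $[e_i,f_i]\T t^k$ acts by $\sum_{\ka_\al=i}\pm u_\al^k$, and the case $k=0$ shows that all the signs are positive.
So the modules are isomorphic, and the same interpolation operators match their bases up to signs.
\end{proof}

From now on we identify these two modules.

\subsection{Attracting sets}
Let $\fA\subset\fM$ be the set of points which have a limit under \eqref{action} as $\tau\to\infty$. Since $\pi$ is proper,
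$\fA$ is the preimage under $\pi$ of a closed set. Any function of positive weight vanishes on $\fA$. By \cite{BB}, the set $\fA$
is paved by the cells $O_\bI$, consisting of the points with limit $\bI$. The cell $O_\bI$ is isomorphic to the part of negative
weight of the tangent space at $\bI$, equivariantly for $T\times\bC^*$. We order the fixed points so that the closure of $O_\bI$
meets only the cells $O_{\bI'}$ with $\bI'\le\bI$.

Let $\xi_\bI\in H$ be the class of the closure of $O_\bI$, and let $\bL(a)\subset H$ be the image of $\CH(\fA)$. It is spanned over
$R$ by the $\xi_\bI$. It is invariant under $\msl_{2n}[t]$, because $\pi(x)=\pi(x')$ on $\fP_i$.

\begin{lem}\label{triangular}
The vector $\xi_\bI$ is a weight vector, homogeneous in $u$, and
\[
\xi_\bI=\pm\prod_{\al<\be}(u_\al-u_\be)^{c_{\al\be}(\bI)}e_\bI+\sum_{\bI'<\bI}g_{\bI'}e_{\bI'},
\]
where the denominators of the $g_{\bI'}$ are products of differences $u_\al-u_\be$. In particular, the $\xi_\bI$ form an
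$R$-basis of $\bL(a)$.
\end{lem}
\begin{proof}
The coefficient of $[\bI]$ in $\xi_\bI$ is the inverse of the Euler class of the tangent space to $O_\bI$. Consider two weights
$1\pm\delta$ from Lemma \ref{tangent}. If $|\delta|>1$, then exactly one of them is negative. If $|\delta|<1$, then both are
positive. The latter case means that $h_\be-h_\al$ passes from negative to positive values at the step $i$, and this happens
$c_{\al\be}(\bI)$ times. This gives the leading term. The other claims follow from localization, since
$\deg\epsilon_\bI$ is one half of the dimension of the component of $\fM$ containing $\bI$.
\end{proof}

\begin{prop}\label{pairs}
The module $\bL(a)$ consists of all $f\in\Lambda\T R$ with the following property: for any $\al\ne\be$ and $\nu>e_{\al\be}$, the
projection of $f$ to the summand $C_\nu$ in the factors $\al,\be$ is divisible by $(u_\al-u_\be)^{\nu-e_{\al\be}}$.
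\end{prop}
\begin{proof}
A free $R$-module is the intersection of its localizations at the primes of height one. At a prime different from all
$(u_\al-u_\be)$ the localizations of $\bL(a)$ and $\Lambda\T R$ agree by Lemma \ref{triangular}.

Let $R'$ be the localization of $R$ at $(u_\al-u_\be)$. By Lagrange interpolation, the $R'$-span of the operators from
$\msl_{2n}[t]$ contains $\msl_{2n}$ acting on any single factor other than $\al,\be$. It therefore also contains $\msl_{2n}$
acting diagonally on the factors $\al,\be$. Let $\Lambda'$ be the product of the other factors. The spaces $C_\nu\T\Lambda'$ are
irreducible and pairwise non-isomorphic modules over the direct sum of these Lie algebras. Hence
\[
\bL(a)\T R'=\bigoplus_\nu(u_\al-u_\be)^{n_\nu}C_\nu\T\Lambda'\T R'
\]
for some integers $n_\nu$. This lattice is a direct sum of blocks, obtained by fixing a basis vector of $\Lambda'$ and a weight
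$\mu$ in the factors $\al,\be$. The determinant of a basis of such a block has order $\sum_\nu n_\nu\dim C_\nu[\mu]$. On the other
hand, this order is the sum of the minimal orders of the leading coefficients, which are the numbers $c_{\al\be}$ by Lemma
\ref{triangular}. Lemma \ref{reflection} and the linear independence of characters give $n_\nu=\max(0,\nu-e_{\al\be})$.
\end{proof}

\subsection{Truncations}
A Dyck path is a function $d:\{0,\dots,2n\}\to\bZ_{\ge0}$ with $d(0)=d(2n)=0$ and with steps $\pm1$. We say that $\bI$ lies under
$d$ if $\eta\le d(i)$ for every box $(i,\eta)$ of every $I_\al$. The same kind of truncation is used for $q$-characters in
\cite{HL}. Let $\Lambda_d$ be the span of the $e_\bI$ with $\bI$ under $d$. We define a closed subset $Z_d\subset\fA$ by the equations
\begin{equation}\label{Zd}
\jmath_\be B_\gamma|_{X_i}=0\quad\text{whenever}\quad a_\be+|\gamma|+1>d(i).
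\end{equation}

\begin{lem}\label{cells}
The set $Z_d$ is the union of the cells $O_\bI$ with $\bI$ under $d$.
\end{lem}
\begin{proof}
At a fixed point, the basis vector of a box of height $\eta$ is not killed by some $\jmath_\be B_\gamma$, and then
$a_\be+|\gamma|+1=\eta$. Since $Z_d$ is closed and invariant, the limit of any of its points lies under $d$. Conversely, let $\bI$
lie under $d$. The bundle $X_i$ is equivariantly trivial on $O_\bI$. The entries of $\jmath_\be B_\gamma|_{X_i}$ are then functions
of weights $a_\be+|\gamma|+1-\eta$, where $(i,\eta)$ runs over the boxes. In the situation of \eqref{Zd} these weights are
positive, so the functions vanish on $O_\bI$.
\end{proof}

Thus the image $\bL_d(a)$ of $\CH(Z_d)$ is spanned by the $\xi_\bI$ with $\bI$ under $d$, and it is contained in
$\Lambda_d\T R$. The proof of the next statement follows Nakajima's proof of the cyclicity of standard modules \cite{N2};
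compare also \cite{Sa}.

\begin{prop}\label{step}
Let $d'$ be obtained from $d$ by raising a local minimum at a vertex $i$ by $2$. Then
$\bL_{d'}(a)=\U(f_i\T\bC[t])\bL_d(a)$.
\end{prop}
\begin{proof}
Let $Z=Z_{d'}$. The equations of $Z$ at the vertex $i$ follow from those at $i\pm1$. Indeed, $d'(i)=d'(i\pm1)+1$, and there is no
equation with $|\gamma|=0$ because $a_\be<1$. The equations at the other vertices are not affected by an extension $x\subset x'$ at
the vertex $i$. Hence $x\in Z$ if and only if $x'\in Z$. In particular, the operators $f_i\T t^k$ act on $\CH(Z)$.

Let $Z^\nu\subset Z$ be the locus where $\dim\coker\psi_i=\nu$. We claim that $Z^0\subset Z_d$. Let $\gamma$ start at $i$ and let
$a_\be+|\gamma|+1>d(i)$. The map $\jmath_\be B_\gamma$ kills the images of $X_{i\pm1}$ by the equations at $i\pm1$. It kills
the images of the $\imath_\al$, since the function $\jmath_\be B_\gamma\imath_\al$ has weight $a_\be+|\gamma|+2-a_\al>0$. So it
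kills $\im\psi_i$, which proves the claim. Thus $Z^0$ is open in $Z_d$, and every class on $Z^0$ extends to $Z_d$.

Replacing $X_i$ by $\im\psi_i$ defines a map $\rho:Z^\nu\to Z^0$. It is the Grassmann bundle of $\nu$-planes in
$\ker\psi_i/\im\varphi_i$, with tautological bundle $\coker\psi_i$. Therefore $\CH(Z^\nu)$ is spanned by the classes
$g\cap\rho^*\zeta$, where $\zeta\in\CH(Z^0)$ and $g$ is a symmetric polynomial in the Chern roots $y_1,\dots,y_\nu$ of
$\coker\psi_i$.

Consider a class on the closed set $Z^{\ge\nu-1}$ which restricts to $g\cap\rho^*\zeta$ on $Z^{\nu-1}$. The operator $f_i\T t^k$
takes it to a class on $Z^{\ge\nu}$, and we compute the restriction of this class to $Z^\nu$. The part of $\fP_i$ over $Z^{\nu-1}$
is the bundle of flags of type $(\nu-1,\nu)$ over $Z^0$. By the description of $\fP_i$ as a zero scheme, its excess bundle is
$\Hom(\coker\psi_i,L)$. This is dual to the relative tangent bundle of its projection to $Z^\nu$. So the restriction is
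\[
\pm\sum_{b=1}^\nu y_b^k\,g(y_1,\dots,\widehat{y_b},\dots,y_\nu)\cap\rho^*\zeta.
\]
Starting from $g=1$ and $\nu=0$, these operations give nonzero multiples of all monomial symmetric polynomials. Hence every class
on $Z^\nu$ is the restriction of a class on $Z^{\ge\nu}$ obtained from $\CH(Z_d)$ by the operators $f_i\T t^k$. The exact sequences
$\CH(Z^{\ge\nu+1})\to\CH(Z^{\ge\nu})\to\CH(Z^\nu)\to0$ and descending induction on $\nu$ finish the proof.
\end{proof}

\section{The Cherednik--Orr identity at arbitrary level}
\subsection{Kirillov--Reshetikhin modules}
Now let $a$ be the standard collection \eqref{standard}. Let $\spe:R\to A$ be the specialization $u_{j,\si}\mapsto z_j$ and let $\fp$
be its kernel. We set
\[
\cL=\spe\bL(a)\subset\Lambda\T A.
\]
This is a module over $A$ and over $\msl_{2n}[t]$.

\begin{prop}\label{nested}
The vectors $\spe\xi_\bI$ with nested $\bI$ form an $A$-basis of $\cL$.
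\end{prop}
\begin{proof}
For nested $\bI$ the leading coefficient of $\xi_\bI$ does not belong to $\fp$, so our vectors are linearly independent. For
$\al=(j,\si)$ and $\be=(j,\si')$ we have $e_{\al\be}=|\si-\si'|-1$. By Proposition \ref{pairs}, an element of $\cL$ lies in the
Cartan component $C_0$ for each two neighboring factors with the same $j$. So it is symmetric in the factors with a given $j$ and
is killed by the Pl\"ucker relations. Hence $\cL\subset\bigotimes_jV_{\ell_j\om_{2k_j}}\T A$. Nested collections are tuples of
rectangular semistandard tableaux, so their number is the rank of the latter module. Thus our vectors span $\cL$ over the field of
fractions of $A$. We have to show that no denominators occur.

Let $a'$ be obtained from $a$ by reversing the order of $\ve_{j,0},\dots,\ve_{j,\ell_j-1}$ for each $j$, and let $\xi'_\bI$ be the
basis of $\bL(a')$. Passing from $a$ to $a'$ increases $e_{\al\be}$ by one if $\al$ and $\be$ have the same $j$, and does not change
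it otherwise. So $\bL(a)\subset\bL(a')$. We need two observations.

First, $\xi_\bI=\xi'_\bI$ for nested $\bI$. Indeed, paths with the same $j$ are at distance greater than $1$ for both $a$ and $a'$.
For different $j$ the sign of $\ve_\al-\ve_\be$ is unchanged. So all the weights of Lemma \ref{tangent} have the same signs for $a$
and for $a'$. Hence each of the two cells is contracted to $\bI$ by the other action, and the cells coincide.

Second,
\begin{equation}\label{kernel}
f\in\bL(a),\ \spe f=0\quad\Longrightarrow\quad f\in\fp\,\bL(a').
\end{equation}
To see this, let $P$ and $P'$ be the modules defined by those conditions of Proposition \ref{pairs}, for $a$ and for $a'$, in which
$\al$ and $\be$ have the same $j$. We use the coordinates $u_{j,0}$ and $y_{j,\si}=u_{j,\si}-u_{j,0}$, $\si>0$. The module $P$ is
graded by the degree in $y$, and each derivative $\partial/\partial y_{j,\si}$ maps $P$ to $P'$. Since $f$ has no component of
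degree zero, Euler's formula gives $f\in\fp P'$. There is a product $\Delta\notin\fp$ of differences $u_\al-u_\be$ such that
$\Delta P'\subset\bL(a')$. So $\Delta f\in\fp\,\bL(a')$. As $\bL(a')$ is free and $\fp$ is prime, \eqref{kernel} follows.

Now take any $f\in\bL(a)$ and write $f=\sum g_\bI\xi'_\bI$ with $g_\bI\in R$. By the first paragraph, there is $g\notin\fp$ such
that $gf$ differs from an $R$-linear combination of nested $\xi_\bI$ by an element killed by $\spe$. By the two observations,
$gg_\bI\in\fp$ for all non-nested $\bI$. So these $g_\bI$ lie in $\fp$. Since $\xi'_\bI\in\Lambda\T R$, we obtain
$\spe f=\sum_{\bI\text{ nested}}\spe(g_\bI)\spe\xi_\bI$.
\end{proof}

\begin{prop}\label{main}
One has $\cL\cap(N\T A)=\bM$. The vectors $\spe\xi_{\tilde\bJ}$ with nested $\tilde\bJ$ form an $A$-basis of $\bM$.
\end{prop}
\begin{proof}
Let $\cL_d=\cL\cap(\Lambda_d\T A)$. We expand an element of $\cL_d$ in the basis of Proposition \ref{nested} and subtract the terms
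with $\bI$ under $d$. If some terms remained, the largest remaining $\bI$ would give a nonzero coordinate outside $\Lambda_d$. So
$\cL_d$ has the basis $\spe\xi_\bI$ with $\bI$ nested and under $d$, and $\cL_d=\spe\bL_d(a)$. By Proposition \ref{step},
\begin{equation}\label{recursion}
\cL_{d'}=\U(f_i\T\bC[t])\cL_d.
\end{equation}

Let $I_j(d)$ be the $2k_j$-element set of down steps of the path $\max(|i-2k_j|,d(i))$. Let $v_d=e_\bI$, where $I_{j,\si}=I_j(d)$
for all $\si$. Let $\fb\subset\msl_{2n}$ be the upper triangular subalgebra. We show by induction that
\[
\cL_d=A\cdot\U(\fb[t])v_d.
\]
Let $d$ be the lowest Dyck path. If $\bI$ lies under $d$, then $I_{j,0}=[2k_j]$ for all $j$. If $\bI$ is also nested, then
$I_{j,\si}=[2k_j]$ for all $\si$. So $\cL_d=Av_d$, and $v_d$ is the highest weight vector. Now let $d'$ be as in Proposition
\ref{step}. In each tensor factor, either $I_j(d')$ is obtained from $I_j(d)$ by replacing $i$ with $i+1$, or $I_j(d')=I_j(d)$ and
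this factor is killed by $e_i$ and $f_i$. So $v_d$ and $v_{d'}$ generate the same module over $\fb\oplus\bC f_i$, and
$f_i\T\bC[t]$ kills $v_{d'}$. Hence \eqref{recursion} gives
\[
\cL_{d'}=A\cdot\U\big((\fb\oplus\bC f_i)[t]\big)v_d=A\cdot\U(\fb[t])v_{d'}.
\]

Finally, let $d(i)=\min(i,2n-i)$. Then $I_j(d)=[k_j]\cup\{n+1,\dots,n+k_j\}$, so $v_d=\tilde v$. A root vector of $\fb$ which does
not belong to $\fu$ kills every tensor factor of $\tilde v$. Hence $\cL_d=\bM$. The boxes of $I_{j,0}$ lie under $d$ if and only if
$[k_j]\subset I_{j,0}\subset[n+k_j]$. The boxes of the same subset in a factor with $\si>0$ are lower. So $N\subset\Lambda_d$, and
the nested collections under $d$ are exactly the nested $\tilde\bJ$. We conclude that
$\bM\subset\cL\cap(N\T A)\subset\cL_d=\bM$.
\end{proof}

\subsection{PBW characters}
\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Propositions \ref{criterion} and \ref{main}, the module $\gr\bW^{(r)}$ is isomorphic to the free module $\bM$. Lemma
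\ref{fiber} gives
\begin{equation}\label{iso}
\gr W^{(r)}\simeq\bM/A_+\bM,
\end{equation}
where $E_{b,i}\T t^{a+r}$ acts as $E_{b,n+i}\T t^a$. The right hand side does not depend on $r$. The resulting isomorphism
$\gr W^{(0)}\simeq\gr W^{(r)}$ raises the $t$-degree by $rs$ in PBW degree $s$. This proves Theorem \ref{A}.

The space \eqref{iso} has a basis labeled by the nested $\tilde\bJ$. By Lemma \ref{triangular} the vector $\spe\xi_{\tilde\bJ}$
has degree $c(\tilde\bJ)$ and the same $\msl_{2n}$-weight as $e_{\tilde\bJ}$. The operator $E_{b,n+i}$ acts on $e_{\tilde J}$ either
by zero or, up to sign, by replacing $i\in J\cap[k]$ with $b\notin[k]$. So our basis vector has PBW degree
$\sum|J_{j,\si}\setminus[k_j]|$ and the same $\msl_n$-weight as $e_\bJ$. This proves Theorem \ref{B}.
\end{proof}

\begin{example}
Let $n=3$, $V_1=V_{2\om_1}$, $V_2=V_{2\om_2}$. The nested collections are those with $J_{j,0}\succeq J_{j,1}$ for the orders
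$1\succ3\succ2$ and $12\succ23\succ13$. The number $c(\tilde\bJ)$ counts how many of the following equalities hold:
\[
(J_{1,0},J_{2,0})=(1,23),\qquad(J_{1,1},J_{2,1})=(1,23),\qquad(J_{1,0},J_{2,1})=(3,12).
\]
At $x_1=x_2=x_3=1$ the PBW character of $D(2,\om_1+\om_2)$ is therefore
\[
1+3p+6p^2+8p^3+9p^4+q(p+3p^2+4p^3)+q^2p^2.
\]
\end{example}

\begin{cor}
The identity \eqref{CO} holds for all dominant weights $\la$ of $\msl_n$.
\end{cor}
\begin{proof}
Consider the module over $\fn\oplus\fg\T t\bC[t]$ generated by a vector $v$ of weight $\la$ with the relations
\[
\fn v=0,\qquad(\fh\T t\bC[t])v=0,\qquad(f_\theta\T t)^{\langle\la,\theta^\vee\rangle+1}v=0,
\]
where $\theta$ runs over the positive roots. By \cite[Theorem A]{FM2} it has dimension $\dim D(1,\la)$ and character
$w_0E_{w_0\la}(x,q^{-1},\infty)$. Take $\ell_j=1$ and $\sum\om_{k_j}=\la$. By the PBW theorem, the degree filtration on $V$ defined
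by $\fn\oplus\fg\T t\bC[t]$ coincides with the one defined by $\fn_1$. The relations above hold in $W^{(1)}$, and the dimensions
agree. So the two modules are isomorphic, and Theorem \ref{A} applies.
\end{proof}

\subsection{Affine Schubert varieties}
\begin{proof}[Proof of Theorem \ref{C}]
Let all $\ell_j$ be equal to $\ell$, and let $\widetilde\bW=A\cdot\U(\msl_{2n}[t])\tilde v$. Since $\tilde v$ is conjugate to the
highest weight vector under the Weyl group, $\widetilde\bW$ is the module $\bW^{(0)}$ for the $\msl_{2n}$-modules
$V_{\ell\om_{2k_j}}$. Our results for $\msl_{2n}$, together with \cite{FoL}, give
$\widetilde\bW/A_+\widetilde\bW\simeq D(\ell,\tilde\la)$. We have $\bM\subset\widetilde\bW\subset\cL$, and $\bM$ is a direct
summand of the $A$-module $\cL$ by Propositions \ref{nested} and \ref{main}. So $\bM/A_+\bM$ embeds into $D(\ell,\tilde\la)$.
Together with \eqref{iso} this gives
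\begin{equation}\label{embedding}
\gr D(\ell,\la)\simeq\U(\fu[t])\tilde v\subset D(\ell,\tilde\la).
\end{equation}
An integrable irreducible module with highest weight $\ell\Lambda_i$ embeds into the $\ell$-th tensor power of the level one module
with highest weight $\Lambda_i$. Hence $D(\ell,\tilde\la)\subset D(1,\tilde\la)^{\T\ell}$, with extremal vectors going to tensor
powers of extremal vectors. The restriction of this embedding to \eqref{embedding} is the Cartan map, which is therefore injective.

The Rees construction degenerates the ring $\bigoplus_\ell D(\ell,\la)^*$ flatly to $\bigoplus_\ell(\gr D(\ell,\la))^*$, with the
product dual to the Cartan maps. By the first part, $\gr D(\ell,\la)$ is the span of the vectors $(g\tilde v)^{\T\ell}$, where
$g\in\exp\fu[t]$ and $\tilde v\in D(1,\tilde\la)$. So the degenerate ring is the reduced homogeneous coordinate ring of the closure
of the orbit $\exp(\fu[t])[\tilde v]\subset X_{\tilde\la}$. The remaining positive root currents kill $\tilde v$, so this is also the
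orbit of $[\tilde v]$ under the currents with values in the maximal unipotent subgroup of $SL_{2n}$. Its closure is the
Mirkovi\'c--Vilonen cycle attached to the extremal weight of $\tilde v$.
\end{proof}

\end{document}
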